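\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\newcommand{\qed}{\hspace*{\fill}\rule{7pt}{7pt}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cn}[1]{\left\|#1\right\|_{\Box}}

\title{Optimal Bounds for the Quasi-Randomness of Cut Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that every cut of a $k$-uniform hypergraph with class sizes $\alpha_1n,\ldots,\alpha_rn$ is crossed by the expected number of edges, up to an error of $\delta n^k$. Shapira and Yuster proved that as $\delta\to0$ this forces quasi-randomness, unless the classes have equal size. How large can the discrepancy be for a given $\delta$? We answer this up to a factor depending on $k$ alone, for every $r$, every $n$ and all class sizes that are at least $k$. We also obtain the optimal stability theorem for balanced cuts.

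We then count copies of a fixed graph $F$ across the balanced cuts of a graph. It was recently shown that this forces quasi-randomness whenever $F$ has at least two edges. We determine the optimal rate for every such $F$ and every density $0<p<1$. For cliques the discrepancy is $O(\delta^{1/3})$, and this is tight. In general the exponent is given by an algebraic criterion, and it can change with $p$.
\end{abstract}

\section{Introduction}\label{intro}

A graph or hypergraph is quasi-random if its edges are spread over the vertex sets as evenly as those of a random one. The subject goes back to Thomason \cite{T} and to Chung, Graham and Wilson \cite{CGW}, who showed that many different properties force this behavior. This paper concerns properties defined by cuts, and asks how efficiently they do so.

We begin with some notation. Fix $k\ge2$ and a set $V$ of $n$ vertices. A {\em weighting} is a real function $f$ on the $k$-subsets of $V$. For $U\subseteq V$ put $f[U]=\sum_{K\subseteq U}f(K)$. Let $\alpha=(\alpha_1,\ldots,\alpha_r)$, where $r\ge k$, $\alpha_1\ge\cdots\ge\alpha_r>0$ and $\sum_i\alpha_i=1$. An {\em $\alpha$-cut} is a partition of $V$ into classes $V_i$ of sizes $\alpha_in$. A $k$-set {\em crosses} the cut if no two of its vertices share a class. We call $\alpha$ {\em balanced} if all the $\alpha_i$ are equal.

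\begin{definition}
The discrepancy and the cut error of a weighting $f$ are
\[
\disc(f)=n^{-k}\max_{U\subseteq V}|f[U]|,\qquad
\cut_\alpha(f)=n^{-k}\max_{\alpha\text{-cuts}}\Big|\sum_{K\text{ crossing}}f(K)\Big|.
\]
\end{definition}

A hypergraph $H$ with edge indicator $1_H$ is (weakly) $p$-quasi-random if $\disc(1_H-p)=o(1)$. It has the cut property ${\cal P}_\alpha$ if $\cut_\alpha(1_H-p)=o(1)$. The following theorem answered a question of Chung and Graham \cite{CG}, who had settled the case $k=r=2$.

\begin{theo}[Shapira--Yuster \cite{SY}]\label{theoSY}
For fixed $k$ and $\alpha$, property ${\cal P}_\alpha$ is equivalent to quasi-randomness if and only if $\alpha$ is not balanced.
\end{theo}

Shapira and Yuster also described the weightings that satisfy the balanced property exactly, when $n$ is large. Later work treats these questions through graph limits. Janson and S\'os \cite{JS}, Hatami, Hatami and Li \cite{HHL} and Janson \cite{J} characterized the functions whose integrals vanish on all products of disjoint sets of given measures. These results keep $\alpha$ fixed and give no rate of convergence. In Subsection \ref{subhyper} we state the optimal quantitative form of Theorem \ref{theoSY}. In Subsection \ref{subgraph} we do the same for the subgraph version of the problem, which was also raised in \cite{SY}.

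\subsection{The optimal bound for hypergraph cut properties}\label{subhyper}

We write $A\lesssim B$ if $A\le CB$ for a constant $C$ depending {\em only on $k$}, and $A\asymp B$ if $A\lesssim B\lesssim A$. Let $e_j$ be the $j$th elementary symmetric polynomial. For $j\ge2$ put
\[
\rho_j=\begin{cases}\|\alpha\|_2^{\,j}&j\text{ even},\\ \|\alpha\|_3^3\,\|\alpha\|_2^{\,j-3}&j\text{ odd},\end{cases}
\qquad\qquad
\tau=\min_{2\le j\le k}\Big|\alpha_1-\frac{j-1}{k-1}\Big|+\sum_{i\ge2}\alpha_i^2 .
\]
The answer is governed by the two quantities
\[
\lambda(\alpha)=\sum_{S\subseteq[r],\,|S|=k}\Big(\max_{i\in S}\alpha_i-\min_{i\in S}\alpha_i\Big)\prod_{i\in S}\alpha_i,
\qquad\qquad
\mu(\alpha)=e_k(\alpha)\,\rho_k\,\tau .
\]
Note that $\mu(\alpha)$ is always positive, while $\lambda(\alpha)=0$ exactly when $\alpha$ is balanced. As in the rank theorem of \cite{SY}, we assume throughout that the class sizes $\alpha_in$ are integers and are at least $k$. Nothing else is assumed about $n$, $r$ or $\alpha$.

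\begin{theo}\label{theomain}
Every weighting $f$ satisfies
\[
\cut_\alpha(f)\gtrsim\min\{\lambda(\alpha),\mu(\alpha)\}\cdot\disc(f).
\]
For every $n$ and $\alpha$ there is a nonzero weighting for which the reverse inequality also holds.
\end{theo}

We also have $\cut_\alpha(f)\lesssim\disc(f)$ for all $\alpha$ (see Lemma \ref{polar}). There is no additive error term, so Theorem \ref{theomain} applies equally to sparse hypergraphs. It is tight for ordinary hypergraphs too, as we explain at the end of Section \ref{secstrength}.

When $r=k$ the constant simplifies to
\[
\min\{\lambda(\alpha),\mu(\alpha)\}\asymp(1-\alpha_1)(\alpha_1-\alpha_k)\,\alpha_1\alpha_2\cdots\alpha_k .
\]
For example, the optimal constant in the Chung--Graham theorem for $(1-a,a)$-cuts is of order $a^2(1-2a)$. When $r$ is large, the factor $\tau$ reveals an obstruction that Theorem \ref{theoSY} does not see. Take $k=3$, one class of size $n/2$, and $r-1$ classes of equal size. This cut is far from balanced, yet the constant is only of order $1/r$. If the large class has size $n/3$ or $2n/3$ instead, the constant is of order $1$.

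Call a weighting {\em linear} if it has the form $\ell(K)=\sum_{v\in K}g(v)$ with $\sum_{v\in V}g(v)=0$. For balanced $\alpha$ every vertex lies in the same number of crossing sets, so $\cut_\alpha(\ell)=0$. Our second result says precisely how close to this example any other example must be.

\begin{theo}\label{theostruct}
For every weighting $f$ there is a linear weighting $\ell$, with $\max|g|\lesssim\max|f|$, such that
\[
\disc(f-\ell)\lesssim\cut_\alpha(f)/\mu(\alpha).
\]
For every $n$ and $\alpha$ there is a non-linear $f$ for which the reverse inequality holds for all linear $\ell$. For balanced $\alpha$ we have $\mu(\alpha)\asymp r^{-\lceil k/2\rceil}$.
\end{theo}

The corresponding approximation in \cite{SY} is proved for graphs, using the weak regularity lemma. Theorem \ref{theostruct} also shows that the incidence matrix of balanced cuts and crossing $k$-sets has rank $\binom nk-n+1$ whenever the classes have size at least $k$. In \cite{SY} this was obtained for sufficiently large $n$.

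\subsection{The optimal exponent for subgraph cut properties}\label{subgraph}

Fix $0<p<1$ and a graph $F$ on $[k]$ with $m\ge2$ edges. For a graph $G$ on $V$ and a $k$-set $K$, let $f_G(K)+p^m$ be the fraction of the bijections $[k]\to K$ that map $F$ into $G$. Thus $\cut_\alpha(f_G)$ is the error in the number of crossing copies of $F$. Write $\disc_p(G)=\disc(1_G-p)$, computed with uniformity $2$.

Simonovits and S\'os \cite{SS} proved that $\disc(f_G)=o(1)$ implies $\disc_p(G)=o(1)$. After work of Conlon, Fox and Sudakov \cite{CFS} and He \cite{He}, Yue \cite{Yue} showed that this dependence is linear. Combining his theorem with Theorem \ref{theomain} gives $\disc_p(G)=O(\cut_\alpha(f_G)+1/n)$ for every fixed unbalanced $\alpha$.

The balanced case is harder. Shapira and Yuster asked whether it forces quasi-randomness when $F$ is a clique, and Huang and Lee \cite{HL} proved that it does, using the regularity lemma. Janson and S\'os \cite{JS} conjectured the same for all $F$ with $m\ge2$. Their conjecture was recently proved by Wang, Wang and Yue \cite{WWY}, by an argument that gives no rate.

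To state the optimal rate we need the following polynomials, which appear in \cite{JS}. For $0\le i\le k$ let
\[
M_i(q,s,t)=\binom ki^{-1}\sum_{S\subseteq[k],\,|S|=i}q^{e(\bar S)}s^{e(S,\bar S)}t^{e(S)},
\]
where edges are counted in $F$, $\bar S=[k]\setminus S$ and $0^0=1$.

\begin{definition}[$\nu(F,p)$]
Let $\nu(F,p)$ be the least $\nu$ for which there are no $s,t\in[0,1]$ with $s\ne p$ such that $M_0(p,s,t),\ldots,M_\nu(p,s,t)$ is an arithmetic progression.
\end{definition}

We will see that this number exists and that $3\le\nu(F,p)\le k$.

\begin{theo}\label{theoexp}
Fix $F$, $p$ and $r\ge k$. Let $\alpha=(1/r,\ldots,1/r)$ and $\nu=\nu(F,p)$. There are $C,c>0$ such that the following hold for all $0<\delta\le1$.
\begin{itemize}
\item[(i)] If $G$ has $n\ge1/\delta$ vertices and $\cut_\alpha(f_G)\le\delta$, then $\disc_p(G)\le C\delta^{1/\nu}$.
\item[(ii)] For all large $n$ divisible by $r$, some $n$-vertex graph has $\cut_\alpha(f_G)\le\delta$ and $\disc_p(G)\ge c\,\delta^{1/\nu}$.
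\end{itemize}
\end{theo}

In particular the dependence is always polynomial and never linear. The proof of (i) is by contradiction and gives no explicit value of $C$. The next result shows that the optimal form of the Huang--Lee theorem has exponent $1/3$, but that this exponent is not universal.

\begin{prop}\label{propvalues}
\begin{itemize}
\item[(i)] $\nu(K_k,p)=3$ for all $k\ge3$ and all $p$.
\item[(ii)] For every $F$ we have $\nu(F,p)=3$ when $p$ is close enough to $1$.
\item[(iii)] Let $p_0\approx0.26$ be the real root of $12p^3+3p=1$. Then $\nu(K_{1,3},p)=4$ for $p\le p_0$, and $\nu(K_{1,3},p)=3$ for $p>p_0$.
\end{itemize}
\end{prop}

\subsection{Organization}

In Section \ref{seclevels} we split a weighting into $k+1$ levels and show that the cut error controls the discrepancy of each level, with a constant given by a derivative of $e_k$. In Section \ref{secstrength} we estimate these derivatives and deduce Theorems \ref{theomain} and \ref{theostruct}. Section \ref{sectwo} studies the polynomials $M_i$ and proves Proposition \ref{propvalues} and Theorem \ref{theoexp}(ii). Theorem \ref{theoexp}(i) is proved in Section \ref{secupper}. We close with an open problem in Section \ref{secopen}.

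\section{Cuts Control Every Level Separately}\label{seclevels}

Our assumption on the class sizes gives $n\ge k^2\ge2k$. Equip the weightings with the inner product $\langle f,f'\rangle=\sum_Kf(K)f'(K)$, and let $x_v(K)$ be the indicator of $v\in K$. For $0\le j\le k$ let $E_j$ be the span of the products $\prod_{l=1}^j(x_{a_l}-x_{b_l})$, where $a_1,b_1,\ldots,a_j,b_j$ are distinct vertices. Thus $E_0$ consists of the constants and $E_1$ of the linear weightings.

We use the following standard facts about the Johnson scheme (see \cite{Fi,Ja}). The space of weightings is the orthogonal direct sum of $E_0,\ldots,E_k$. These are pairwise non-isomorphic, absolutely irreducible representations of the symmetric group of $V$. Finally, $E_0+\cdots+E_j$ is the space of polynomials of degree at most $j$ in the $x_v$. We write $f_j$ for the component of $f$ in $E_j$.

This decomposition underlies the rank computation in \cite{SY}, and its continuous analog is used in \cite{HHL,J}. What we need in addition is that it behaves well with respect to discrepancy. We start with three simple lemmas.

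\begin{lemma}\label{polar}
For all $\phi_1,\ldots,\phi_k:V\to[-1,1]$,
\[
\Big|\sum_{v_1,\ldots,v_k\text{ distinct}}f(\{v_1,\ldots,v_k\})\,\phi_1(v_1)\cdots\phi_k(v_k)\Big|\lesssim n^k\disc(f).
\]
Consequently $\cut_\alpha(f)\lesssim\disc(f)$.
\end{lemma}

\paragraph{Proof:} The sum is a symmetric multilinear form in the $\phi_i$. If all of them equal one function $\phi:V\to[0,1]$, it equals $k!\,\E f[U]$, where $U$ contains each $v$ independently with probability $\phi(v)$. The general case follows by splitting into positive and negative parts and applying the polarization identity. For the last claim, color the classes of a cut at random with $k$ colors and let $\phi_i$ indicate color $i$. The expected value of the sum is $k!/k^k$ times the crossing weight. \qed

\bigskip

The next lemma is a quantitative form of a result of Yuster \cite{Y}. Put $h=\lfloor n/2\rfloor$.

\begin{lemma}\label{half}
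For every $f$ there is a set $U$ of size $h$ with $|f[U]|\gtrsim n^k\disc(f)$.
\end{lemma}

\paragraph{Proof:} Let $\Delta$ be the maximum of $|f[U]|$ over sets of size $h$. If $|U|\ge h$, averaging over the $h$-subsets of $U$ gives $|f[U]|\le\Delta\binom nk/\binom hk\lesssim\Delta$. If $|U|<h$, let $q(i)=\E f[U\cup R]$, where $R$ is a random $i$-subset of $V\setminus U$. This is a polynomial in $i$ of degree at most $k$. By the first case, $|q(i)|\lesssim\Delta$ for all integers $i$ with $h-|U|\le i\le n-|U|$. This range contains $k+1$ integers at mutual distance at least $n/(4k)$. Lagrange interpolation gives $|f[U]|=|q(0)|\lesssim\Delta$. \qed

\begin{lemma}\label{project}
If $N$ is a seminorm on weightings that is invariant under permutations of $V$, then $N(f_j)\lesssim N(f)$ for all $f$ and $j$.
\end{lemma}

\paragraph{Proof:} The character formula for the projection onto $E_j$ gives $N(f_j)\le(\dim E_j)^2N(f)$. We may therefore assume that $n$ is large in terms of $k$.

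For $s\le n/2$, choose a random $s$-set $S$ and then a random permutation $\pi$ fixing $S$ pointwise. Let $T_sf(K)=\E f(\pi K)$. Then $N(T_sf)\le N(f)$. Since $T_s$ commutes with all permutations, it acts on $E_j$ as a scalar $\theta_j(s)$.

To compute this scalar, take $\chi=\prod_{l\le j}(x_{a_l}-x_{b_l})$ and a set $K$ containing every $a_l$ and no $b_l$, so that $\chi(K)=1$. With probability $1-O_k(1/n)$, no vertex of $K\setminus S$ is mapped to any $a_l$ or $b_l$. In that event $\chi(\pi K)$ is $1$ if all the $a_l$ lie in $S$, and $0$ otherwise. Hence $\theta_j(s)=(s/n)^j+O_k(1/n)$.

Put $s_i=\lfloor in/(2k)\rfloor$ for $0\le i\le k$. As $n\to\infty$, the matrix $(\theta_j(s_i))$ tends to an invertible Vandermonde matrix. So the projection onto $E_j$ is a combination of $T_{s_0},\ldots,T_{s_k}$ with coefficients bounded in terms of $k$. \qed

\bigskip

We can now prove the main inequality of this section. Bollob\'as and Scott \cite{BS} bounded the same maximum from below using the $\ell_1$-norms of the components. Here we need a bound in terms of their discrepancies.

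\begin{lemma}\label{product}
For any two weightings $f,f'$ and any $j$,
\[
n^{-k}\max_\pi|\langle f,\pi f'\rangle|\gtrsim\disc(f_j)\disc(f'_j),
\]
where $\pi$ ranges over the permutations of $V$.
\end{lemma}

\paragraph{Proof:} By Lemma \ref{project} it suffices to bound $\max_\pi|\langle f_j,\pi f'\rangle|$ from below. Apply Lemma \ref{half} to $f_j$ and to $f'_j$. After permuting $f'$, we may assume that it gives the same set $U$ for both.

Let $Q$ be the operator that averages over all permutations preserving $U$. It is an orthogonal projection and it preserves each $E_i$. It maps $E_0+\cdots+E_i$ onto the polynomials in $|K\cap U|$ of degree at most $i$, which form a space of dimension $i+1$. Hence $QE_j$ is one-dimensional, and
\[
\max_\pi|\langle f_j,\pi f'\rangle|\ge|\langle f_j,Qf'\rangle|=|\langle Qf_j,Qf'_j\rangle|=\|Qf_j\|_2\,\|Qf'_j\|_2 .
\]
Since $(Qf_j)[U]=f_j[U]$, the Cauchy--Schwarz inequality gives $\|Qf_j\|_2\ge n^{-k/2}|f_j[U]|\gtrsim n^{k/2}\disc(f_j)$. The same holds for $f'_j$. \qed

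\bigskip

We apply this with $f'$ the indicator of the crossing sets. Let
\[
{\cal B}=\Big\{\beta\in\mathbb R^r:\ \sum_i\beta_i=0,\ |\beta_i|\le\alpha_i\Big\},\qquad
\Lambda_j=\max_{\beta^1,\ldots,\beta^j\in{\cal B}}\big|\partial_{\beta^1}\cdots\partial_{\beta^j}e_k(\alpha)\big|,
\]
where $\partial_\beta$ is the derivative in the constant direction $\beta$.

\begin{lemma}\label{level}
Let $0\le j\le k$.
\begin{itemize}
\item[(i)] Every weighting satisfies $\cut_\alpha(f)\gtrsim\Lambda_j\disc(f_j)$.
\item[(ii)] There is $\chi\in E_j$ with $\max|\chi|\lesssim1$ and $\cut_\alpha(\chi)\le\Lambda_j$, such that $\disc(f)\gtrsim1$ whenever $f_j=\chi$.
\end{itemize}
\end{lemma}

\paragraph{Proof:} Let $u_1,\ldots,u_j:V\to[-1,1]$ have disjoint supports and zero sums, and put $\chi_u(K)=\prod_l\sum_{v\in K}u_l(v)$. Each $u_l$ is a combination of differences of two vertices in its support, so $\chi_u\in E_j$. By Lemma \ref{polar}, every weighting satisfies
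\begin{equation}\label{test}
|\langle f,\chi_u\rangle|\lesssim n^k\disc(f).
\end{equation}
Let $f'$ indicate the sets crossing an $\alpha$-cut $V_1,\ldots,V_r$, and put $\beta^l_i=n^{-1}\sum_{v\in V_i}u_l(v)$. Then $\beta^l\in{\cal B}$. Write $\alpha^{(I)}$ for $\alpha$ with the coordinates in $I$ deleted. Since the supports are disjoint, expanding the product gives
\begin{equation}\label{deriv}
n^{-k}\langle f',\chi_u\rangle=\sum_{i_1,\ldots,i_j\text{ distinct}}\beta^1_{i_1}\cdots\beta^j_{i_j}\,e_{k-j}\big(\alpha^{(i_1,\ldots,i_j)}\big)=\partial_{\beta^1}\cdots\partial_{\beta^j}e_k(\alpha).
\end{equation}

For (i), note that each $V_i$ contains $k$ disjoint subsets of size at least $|V_i|/(2k)$. Taking $u_l$ constant on the $l$th subset of each class, and zero elsewhere, we can realize any $\beta^1,\ldots,\beta^j\in\frac1{2k}{\cal B}$. As $\langle f',\chi_u\rangle=\langle f'_j,\chi_u\rangle$, equations (\ref{test}) and (\ref{deriv}) give $\disc(f'_j)\gtrsim\Lambda_j$. Now apply Lemma \ref{product}.

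For (ii), take disjoint sets $A_1,B_1,\ldots,A_j,B_j$ of size $\lfloor n/(2k)\rfloor$. Put $u_l=1_{A_l}-1_{B_l}$ and $\chi=\chi_u$. By (\ref{deriv}) we have $\cut_\alpha(\chi)\le\Lambda_j$. Also $\chi(K)=1$ whenever $K$ has one vertex in each $A_l$ and its other vertices lie outside the $2j$ sets. At least $(k-j)n/k$ vertices lie outside these sets, so $\langle\chi,\chi\rangle\gtrsim n^k$. If $f_j=\chi$ then $\langle f,\chi\rangle=\langle\chi,\chi\rangle$, and (\ref{test}) gives $\disc(f)\gtrsim1$. \qed

\section{The Strength of a Cut on Each Level}\label{secstrength}

It remains to estimate the numbers $\Lambda_j$. In this section all implied constants depend only on $k$, and $\mathbf e_i$ denotes the $i$th unit vector of $\mathbb R^r$. Clearly $\Lambda_0=e_k(\alpha)\gtrsim\mu(\alpha)$.

\begin{lemma}\label{levelone}
$\Lambda_1\asymp\lambda(\alpha)$.
\end{lemma}

\paragraph{Proof:} Put $c_i=e_{k-1}(\alpha^{(i)})$, so that $\partial_\beta e_k(\alpha)=\sum_i\beta_ic_i$, and let $L=\sum_{i<l}\alpha_i\alpha_l|c_i-c_l|$. For $\beta\in{\cal B}$,
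\[
\Big|\sum_i\beta_ic_i\Big|=\Big|\sum_{i,l}\beta_i\alpha_l(c_i-c_l)\Big|\le2L .
\]
The vector $\sum_{i<l}\alpha_i\alpha_l\operatorname{sgn}(c_i-c_l)(\mathbf e_i-\mathbf e_l)$ lies in ${\cal B}$ and attains the value $L$. Finally, $c_i-c_l=(\alpha_l-\alpha_i)e_{k-2}(\alpha^{(i,l)})$, and hence $L=\sum_{|S|=k}\big(\prod_{i\in S}\alpha_i\big)\sum_{\{i,l\}\subseteq S}|\alpha_i-\alpha_l|\asymp\lambda(\alpha)$. \qed

\bigskip

For the higher levels we distinguish two cases. Both use the fact that $\Lambda_j\ge|\E\,\partial_{\beta^1}\cdots\partial_{\beta^j}e_k(\alpha)|$ for any jointly distributed random vectors $\beta^l\in{\cal B}$.

\begin{lemma}\label{small}
There is $c_0=c_0(k)>0$ such that if $\alpha_1\le c_0$, then $\min_{2\le j\le k}\Lambda_j\asymp\mu(\alpha)$.
\end{lemma}

\paragraph{Proof:} The number $l!\,e_l(\alpha^{(I)})$ is the probability that $l$ independent samples from $\alpha$ are distinct and avoid $I$. So it equals $1-O(\alpha_1)$ when $l,|I|\le k$. For small $c_0$ we thus have $e_k(\alpha)\asymp1$ and $\tau\asymp1$, so $\mu(\alpha)\asymp\rho_k$. Also $\rho_2\ge\rho_3\ge\cdots$, because $\|\alpha\|_2^4\le\|\alpha\|_3^3\le\|\alpha\|_2^2$. It therefore suffices to show that $\Lambda_k\lesssim\rho_k$, and that $\Lambda_j\gtrsim\rho_j$ for $2\le j\le k$.

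For the upper bound, apply inclusion--exclusion to the sum in (\ref{deriv}) with $j=k$. It becomes a combination, with bounded coefficients, of the products $\prod_{J\in\Pi}\sum_i\prod_{l\in J}\beta^l_i$ over partitions $\Pi$ of $[k]$. A block of size one contributes $0$. A block of size $b\ge2$ contributes at most $\|\alpha\|_2^b$ in absolute value, and at most $\|\alpha\|_3^3\|\alpha\|_2^{b-3}$ if $b\ge3$. If $k$ is odd and no block has size one, then some block has size at least three. Hence $\Lambda_k\lesssim\rho_k$.

For the lower bound, put $D_i=\partial_{\mathbf e_i}-\partial_\alpha$. Suppose the distinct values among $i_1,\ldots,i_j$ occur with multiplicities $m_1,m_2,\ldots$. We claim that
\begin{equation}\label{Dformula}
D_{i_1}\cdots D_{i_j}e_k(\alpha)=\frac{(-1)^j}{(k-j)!}\prod_a(1-m_a)+O(\alpha_1).
\end{equation}
Indeed, expand the product and consider a term with $s$ coordinate derivatives. It vanishes unless their indices are distinct. If they form an $s$-set $I$, Euler's identity shows that the term equals
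\[
(-1)^{j-s}\frac{(k-s)!}{(k-j)!}\,e_{k-s}(\alpha^{(I)})=\frac{(-1)^{j-s}}{(k-j)!}+O(\alpha_1).
\]
Summing these terms gives (\ref{Dformula}).

For $\xi\in[-1,1]^r$ the vector $\beta(\xi)=\frac12\sum_i\xi_i\alpha_i(\mathbf e_i-\alpha)$ lies in ${\cal B}$. Taking every $\beta^l$ to be $\beta(\mathbf e_1)$ gives $\Lambda_j\gtrsim\alpha_1^j$. As $\rho_j\le\|\alpha\|_2^j$, we are done if $\alpha_1\ge c_1\|\alpha\|_2$, where $c_1=c_1(k)$ is a small constant.

Otherwise, split $[j]$ into $b=\lfloor j/2\rfloor$ blocks of sizes $m_1,\ldots,m_b$. All have size two, except for one of size three when $j$ is odd. Use the vectors $\beta(\xi),\beta(\xi)$ on a block of size two, and $\beta(\xi),\beta(\xi'),\beta(\xi\xi')$ on a block of size three. Here $\xi,\xi'$ are uniform sign vectors, chosen independently for each block, and $\xi\xi'$ is their coordinatewise product. The expected derivative is
\[
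2^{-j}\sum_{i_1,\ldots,i_b}\alpha_{i_1}^{m_1}\cdots\alpha_{i_b}^{m_b}\;D_{i_1}^{m_1}\cdots D_{i_b}^{m_b}e_k(\alpha).
\]
The weights $\alpha_{i_1}^{m_1}\cdots\alpha_{i_b}^{m_b}$ add up to $\rho_j$. Since $\sum_i\alpha_i^{m+2}\le c_1^2\|\alpha\|_2^2\sum_i\alpha_i^m$, the tuples with a repeated index have total weight $O(c_1^2\rho_j)$. By (\ref{Dformula}) all the derivatives are bounded, and those of the remaining tuples have a common sign and absolute value at least $1/(2\,k!)$. For small $c_1$ this gives $\Lambda_j\gtrsim\rho_j$. \qed

\begin{lemma}\label{large}
If $\alpha_1>c_0$, then $\min_{2\le j\le k}\Lambda_j\asymp\mu(\alpha)$.
\end{lemma}

\paragraph{Proof:} Put $T=1-\alpha_1$, $\sigma=\sum_{i\ge2}\alpha_i^2$ and
\[
a=e_{k-1}(\alpha^{(1)}),\qquad b=\sum_{i\ge2}\alpha_i^2\,e_{k-2}(\alpha^{(1,i)})=Ta-k\,e_k(\alpha^{(1)}).
\]
We have $\rho_k\asymp1$ and $e_k(\alpha)=\alpha_1a+e_k(\alpha^{(1)})\asymp a$, so $\mu(\alpha)\asymp a\tau$. Moreover
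\[
a=\alpha_ie_{k-2}(\alpha^{(1,i)})+e_{k-1}(\alpha^{(1,i)})\le e_{k-2}(\alpha^{(1,i)})
\]
for each $i\ge2$, and so $b\ge a\sigma$.

We first prove the lower bound. For $\xi\in[-1,1]^r$ the vector $\beta(\xi)=\alpha_1\sum_{i\ge2}\xi_i\alpha_i(\mathbf e_i-\mathbf e_1)$ lies in ${\cal B}$. Write $\beta^*=\beta(1,\ldots,1)$. Take $\beta^1=\beta^2=\beta(\xi)$ for a uniform sign vector $\xi$, and take all other $\beta^l$ to be $\beta^*$. Since $(\partial_{\mathbf e_i}-\partial_{\mathbf e_1})^2e_k(z)=-2e_{k-2}(z^{(1,i)})$, Euler's identity shows that the expected derivative is $-2\alpha_1^j\,b\,(k-2)!/(k-j)!$. Hence $\Lambda_j\gtrsim b$.

Next take every $\beta^l$ to be $\beta^*$. We have
\[
e_k(\alpha+t\beta^*)=(1+\alpha_1t)^ke_k(\alpha^{(1)})+\alpha_1(1-Tt)(1+\alpha_1t)^{k-1}a .
\]
After substituting $e_k(\alpha^{(1)})=(Ta-b)/k$, the coefficient of $t^j$ becomes
\[
\frac{\alpha_1^j}{j}\binom{k-1}{j-1}\Big(\big((k-1)\alpha_1-(j-1)\big)a-b\Big).
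\]
Together the two choices give $\Lambda_j\gtrsim a\big|\alpha_1-\frac{j-1}{k-1}\big|+b\ge a\tau$.

For the upper bound, let $j$ attain the minimum in the definition of $\tau$. We show that $\Lambda_j\lesssim a\tau$. Suppose first that $j=k$. Every $\beta\in{\cal B}$ has $|\beta_1|\le T$, so $\Lambda_k\le k!\,(Ta+e_k(\alpha^{(1)}))\lesssim Ta\le a\tau$.

Now suppose that $j<k$, so that $T\ge1/(2k)$. The trivial bound $\Lambda_j\le k!\,e_k(\alpha)$ suffices unless $\sigma$ is smaller than a suitable constant. In the latter case $(k-1)!\,a=T^{k-1}-O(\sigma)\gtrsim1$. Let $z=\alpha+\sum_lt_l\beta^l$, where $\beta^l\in{\cal B}$ and $|t_l|\le1$. Then $l!\,e_l(z^{(1)})=(1-z_1)^l+O(\sigma)$ for $l\le k$, and therefore
\[
e_k(z)=\varphi(z_1)+O(\sigma),\qquad\text{where}\quad\varphi(y)=\frac{(1-y)^k}{k!}+\frac{y(1-y)^{k-1}}{(k-1)!}.
\]
The error term is a polynomial of bounded degree in $t_1,\ldots,t_j$, so its coefficients are also $O(\sigma)$. Comparing coefficients of $t_1\cdots t_j$ gives $\Lambda_j\lesssim|\varphi^{(j)}(\alpha_1)|+\sigma$. Finally,
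\[
\varphi^{(j)}(y)=\frac{(-1)^j}{(k-j)!}(1-y)^{k-1-j}\big((k-1)y-(j-1)\big),
\]
so $\Lambda_j\lesssim\tau\lesssim a\tau$. \qed

\paragraph{Proof of Theorems \ref{theomain} and \ref{theostruct}:} We have shown that $\Lambda_1\asymp\lambda(\alpha)$ and $\min_{j\ne1}\Lambda_j\asymp\mu(\alpha)$. Summing Lemma \ref{level}(i) over all $j$ gives the inequality of Theorem \ref{theomain}. Summing over $j\ne1$ gives that of Theorem \ref{theostruct}, with $\ell=f_1$. Lemma \ref{project}, applied to the maximum norm, gives $\max|\ell|\lesssim\max|f|$. The same bound follows for $g$, since $g$ has mean zero and $g(v)-g(v')$ is a difference of two values of $\ell$. Both reverse inequalities follow from Lemma \ref{level}(ii), applied to the level with the smallest $\Lambda_j$ (among $j\neq1$ for Theorem \ref{theostruct}). For balanced $\alpha$ we have $e_k(\alpha)\asymp\tau\asymp1$ and $\rho_k=r^{-\lceil k/2\rceil}$. \qed

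\bigskip

The extremal weightings $\chi$ are bounded. So for fixed $\alpha$ and $0<p<1$, and a small constant $\eta>0$, we may form $H$ by choosing each $k$-set $K$ independently with probability $p+\eta\chi(K)$. By the Chernoff bound, with high probability $1_H-p$ has the same discrepancy and cut error as $\eta\chi$, up to $o(1)$. Thus both theorems are tight for unweighted hypergraphs as well.

\section{Graphs with Two Types of Vertices}\label{sectwo}

From now on $F$, $p$ and $r$ are fixed, $\alpha$ is balanced, and implied constants may depend on all of them. We write $d_a$ for the degree of $a$ in $F$. The polynomial $M_1=\frac1k\sum_aq^{m-d_a}s^{d_a}$ does not involve $t$, so we denote it by $M_1(q,s)$. For $q>0$ it is strictly increasing in $s\geq0$, and it equals $M_0=q^m$ at $s=q$. The polynomial $M_2$ is affine in $t$, with positive slope when $q,s>0$.

Wang, Wang and Yue \cite{WWY} showed that $M_0,\ldots,M_k$ cannot form a non-constant progression, by considering its first two and last two terms. We need a different inequality, which involves only the first four terms.

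\begin{lemma}\label{third}
Let $0\le s<q$ and $t\ge0$, and suppose that $M_2=2M_1-M_0$ at $(q,s,t)$. Then $s>0$ and
\[
M_3-3M_1+2M_0\ge\binom k3^{-1}q^m(1-s/q)^3 .
\]
In particular, for $q>0$ and $s,t\ge0$, the numbers $M_0,\ldots,M_3$ never form a strictly decreasing progression.
\end{lemma}

\paragraph{Proof:} By homogeneity we may take $q=1$. If $s=0$, then $M_2-2M_1+M_0$ is at least the probability that a random pair consists of two non-isolated vertices of $F$. This probability is positive, so $s>0$.

Put $\xi_a=s^{d_a}$, $y_a=1-\xi_a\ge0$ and $v=1-t/s^2\le1$. The term of a set $S$ in $M_{|S|}$ is $(1-v)^{e(S)}\prod_{a\in S}\xi_a$. The hypothesis therefore reads
\begin{equation}\label{second}
e_2(y)=v\sum_{ab\in E(F)}\xi_a\xi_b ,
\end{equation}
and in particular $v\ge0$. It also gives $M_3-3M_1+2M_0=M_3-3M_2+3M_1-M_0$. For sets of size three we use Bernoulli's inequality $(1-v)^{e(S)}\ge1-v\,e(S)$, which is an equality for smaller sets. This yields
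\[
\binom k3(M_3-3M_2+3M_1-M_0)\ge-e_3(y)+v\sum_{ab\in E(F)}\xi_a\xi_b\sum_{c\ne a,b}y_c .
\]
Order the vertices so that $y_1\ge\cdots\ge y_k$. By (\ref{second}), the right side is at least
\[
e_2(y)(y_3+\cdots+y_k)-e_3(y)\ge y_1y_3^2 .
\]
Since $F$ has at least three non-isolated vertices, $y_1\ge y_3\ge1-s$. \qed

\bigskip

It follows that $\nu(F,p)\le k$. Indeed, if $s\ne p$ and $M_0,\ldots,M_k$ is a progression, then it must be strictly increasing. Hence $t^m=M_k>0$. But then $M_i(t,s,p)=M_{k-i}(p,s,t)$ is a strictly decreasing progression, which is impossible.

We next solve the equations near the constant solution. For weights $w_{ab}$ on the pairs of $[k]$, let
\[
\Psi(w)=\frac1{k!}\sum_{\pi\in S_k}\prod_{ab\in E(F)}w_{\pi(a)\pi(b)} .
\]
This is affine in each weight. When all weights equal $p$, each slope equals $\theta=mp^{m-1}/\binom k2>0$.

For $u$ near $0$, define $s(u)$ by $M_1(p,s(u))=p^m+u$. Now set $w_{1a}=s(u)$, $w_{2a}=s(u')$ and $w_{ab}=p$ for $a,b\ge3$. Let $w(u,u')$ be the value of $w_{12}$ for which $\Psi=p^m+u+u'$. Both functions are analytic near $0$. The function $w$ is symmetric, $w(u,0)=s(u)$ and $w(0,0)=p$. At $(p,s(u),w(u,u))$ we have $M_i=p^m+iu$ for $i\le2$. Taking $u>0$ small shows that $\nu(F,p)\ge3$.

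\begin{lemma}\label{taylor}
Let $Z(u_1,\ldots,u_k)=\Psi\big((w(u_a,u_b))_{ab}\big)-p^m-\sum_au_a$. There is $\kappa\ne0$ such that, near the origin,
\[
Z=\kappa\,e_3(u_1,\ldots,u_k)+O\Big(\max_a|u_a|\cdot e_3(|u_1|,\ldots,|u_k|)\Big).
\]
\end{lemma}

\paragraph{Proof:} The function $Z$ is analytic and symmetric. By construction it vanishes when at most two of its arguments are nonzero. So every monomial in its Taylor series involves at least three variables, which gives the expansion for some $\kappa$. Now $Z(u,u,u,0,\ldots,0)$ is the value of $M_3-3M_1+2M_0$ at $(p,s(u),w(u,u))$. By Lemma \ref{third} this is at least a positive multiple of $|u|^3$ for small $u<0$. Hence $\kappa\ne0$. \qed

\paragraph{Proof of Proposition \ref{propvalues}:} Suppose that $s\ne p$ and that $M_0,\ldots,M_3$ is a progression. By Lemma \ref{third} we have $s>p$, so $M_i=p^m(1+iu)$ for $i\leq3$, with $u>0$. Put $S=s/p$ and $T=t/p$.

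(i) For a clique, $M_i=p^mS^{(k-1)i}(T/S^2)^{\binom i2}$, and so $M_3M_1^3=M_2^3M_0$. This is impossible, because $(1+3u)(1+u)^3-(1+2u)^3=u^3(2+3u)>0$.

(ii) By homogeneity $M_i(1,S,T)=1+iu$ for $i\le3$, where $1<S\le1/p$. So $u\to0$ as $p\to1$. The construction above and Lemma \ref{taylor} remain valid with $1$ in place of $p$. In that setting $S=s(u)$ and $T=w(u,u)$, and therefore $0=Z(u,u,u,0,\ldots,0)=\kappa u^3+O(u^4)$. This fails for small $u>0$.

(iii) For $K_{1,3}$ the numbers $4M_i/p^3$, for $0\le i\le3$, are
\[
4,\qquad S^3+3S,\qquad 2S^2T+2S^2,\qquad 3ST^2+S^3 .
\]
The first three form a progression exactly when $S^2T=S^3-S^2+3S-2$. In that case
\[
4S^3(M_3-3M_1+2M_0)/p^3=(S-1)^3(S^3-3S^2-12).
\]
The only real root of the last factor is $S=1/p_0>3$, and the corresponding $T$ satisfies $0<T<S$. So a solution with $s,t\in[0,1]$ and $s\ne p$ exists exactly when $p\le p_0$. Since $3\le\nu\le k=4$, the claim follows. \qed

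\bigskip

To pass from these equations to graphs we use the cut norm. For a real function $\Phi$ on a product $X_1\times\cdots\times X_l$ of finite sets, let
\[
\cn\Phi=\max_{\phi_i:X_i\to[-1,1]}\big|\E\,\Phi(x_1,\ldots,x_l)\,\phi_1(x_1)\cdots\phi_l(x_l)\big|,
\]
where the $x_i$ are independent and uniform. This is at most $\E|\Phi|$, with equality when $l=1$. Averaging over a variable does not increase it. Restricting $X_i$ to a subset $X_i'$ increases it by a factor of at most $|X_i|/|X_i'|$.

A {\em kernel} is a symmetric function of two vertices. For a kernel $W$ put $\Psi_W(x_1,\ldots,x_k)=\Psi\big((W(x_a,x_b))_{ab}\big)$. Suppose that we multiply $D(x_a,x_b)$ by factors none of which depends on both $x_a$ and $x_b$. Fixing all other variables shows that the product has cut norm at most $\cn D$ times the maximum norms of these factors. So in a product of bounded kernels over the edges of a graph, replacing one kernel $W$ by $W'$ changes the product by $O(\cn{W-W'})$ in cut norm. This is the usual {\em counting lemma}.

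\paragraph{Proof of Theorem \ref{theoexp}(ii):} There are $s,t\in[0,1]$ with $s>p$, and $u>0$, such that $M_i(p,s,t)=p^m+iu$ for all $i<\nu$. For $\nu=3$ we constructed them above. For $\nu>3$ they exist by the definition of $\nu$ and Lemma \ref{third}.

Let $b>0$ be small, let $B\subseteq V$ have size $\lfloor bn\rfloor$, and define $\omega=1-O(b)\le1$ by $\omega^m(p^m+kbu)=p^m$. Form $G$ by joining a pair with probability $\omega p$, $\omega s$ or $\omega t$, according as it has $0$, $1$ or $2$ vertices in $B$. With high probability, the adjacency kernel of $G$ is within $o(1)$ in cut norm of the kernel of these probabilities. By the counting lemma, $f_G$ then differs from $K\mapsto\omega^mM_{|K\cap B|}-p^m$ by a weighting of discrepancy $o(1)$.

The latter weighting equals $\omega^mu(|K\cap B|-kb)$, except on the $O(b^\nu n^k)$ sets with $|K\cap B|\ge\nu$. Up to a constant term $o(1)$, this is a linear weighting. Hence $\cut_\alpha(f_G)\le O(b^\nu)+o(1)$. On the other hand, counting the edges between $B$ and $V\setminus B$ gives
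\[
3\disc_p(G)\ge(\omega s-p)\,b(1-b)-o(1).
\]
It remains to take $b$ to be a small constant multiple of $\delta^{1/\nu}$. \qed

\section{The Upper Bound for Subgraph Cut Properties}\label{secupper}

We now prove Theorem \ref{theoexp}(i). The proof has three steps. We first show that only a few vertices are far from typical, and this is where $\nu$ enters. We then replace the graph on the remaining vertices by a kernel that is uniformly close to $p$. Finally we apply Lemma \ref{taylor}. The only result we quote is the following (see \cite{JS} for this formulation).

\begin{theo}[Simonovits--S\'os \cite{SS}]\label{theoSS}
Let $0<q\le1$. Suppose that in a sequence of graphs with $n\to\infty$, every vertex set $U$ spans $q^m|U|^k+o(n^k)$ labeled copies of $F$. Then the sequence is $q$-quasi-random.
\end{theo}

Let $W$ be the adjacency kernel of $G$ and put $\epsilon=\cn{W-p}$, so that $\disc_p(G)\le\epsilon+1/n$. If Theorem \ref{theoexp}(i) fails, there is a sequence of graphs and numbers $\delta\ge1/n$ with $\cut_\alpha(f_G)\le\delta$ and
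\begin{equation}\label{contra}
\delta^{1/\nu}=o(\epsilon).
\end{equation}
In particular $\delta\to0$ and $n\to\infty$. All asymptotic notation refers to this sequence, and we pass to subsequences freely.

By Theorem \ref{theostruct} and Lemma \ref{polar}, there is a function $g:V\to\mathbb R$ with $\E g=0$ and $\max|g|=O(1)$ such that
\begin{equation}\label{additive}
\Big\|\Psi_W(x_1,\ldots,x_k)-p^m-\sum_ag(x_a)\Big\|_\Box=O(\delta).
\end{equation}
Here tuples with a repeated vertex contribute $O(1/n)=O(\delta)$. Our first lemma is a quantitative version of the reduction to two types of vertices in \cite{JS}.

\begin{lemma}\label{twosets}
Let $2\le l\le k$, and let $A,B\subseteq V$ satisfy $\delta=o\big((|A|/n)^k(|B|/n)^l\big)$. Suppose that $g$ tends uniformly to a constant $\gamma\ge0$ on $A$ and to a constant $\gamma'$ on $B$. Put $q=(p^m+k\gamma)^{1/m}$. Then $\cn{W-q}=o(1)$ on $A\times A$, and there are $s,t\in[0,1]$ with
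\[
M_i(q,s,t)=q^m+i(\gamma'-\gamma)\qquad(0\le i\le l).
\]
\end{lemma}

\paragraph{Proof:} Restricting (\ref{additive}) gives, for $0\le i\le l$,
\begin{equation}\label{restrict}
\cn{\Psi_W-q^m-i(\gamma'-\gamma)}=o(1)\qquad\text{on }B^i\times A^{k-i}.
\end{equation}
The case $i=0$ shows that $q\le1$. As $\delta\ge1/n$, we have $|A|\to\infty$. So Theorem \ref{theoSS} and Lemma \ref{polar} give $\cn{W-q}=o(1)$ on $A\times A$.

Next take $i=1$. For $\phi:A\to[1/2,1]$ and $x\in B$, put $h_\phi(x)=\E_{y\in A}[W(x,y)\phi(y)]/\E\phi\in[0,1]$. Use $\phi$ as the test function for each of the last $k-1$ variables in (\ref{restrict}), and replace the edges inside $A$ by $q$ using the counting lemma. We get
\[
\E_{x\in B}\big|M_1(q,h_\phi(x))-q^m-(\gamma'-\gamma)\big|=o(1),
\]
uniformly in $\phi$. Since $M_1(q,\cdot)$ is continuous and strictly increasing, there is $s\in[0,1]$ with $M_1(q,s)=q^m+\gamma'-\gamma$, and $\E_{x\in B}|h_\phi(x)-s|=o(1)$ uniformly in $\phi$. Every function $A\to[-1,1]$ has the form $4\phi-3$ for such a $\phi$. Hence $\cn{W-s}=o(1)$ on $B\times A$.

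Now take $i=2$, and let $t$ be a limit of the density of $W$ on $B\times B$. Replacing all edges that meet the last $k-2$ variables by $q$ or $s$, we find that
\[
\cn{M_2(q,s,W(x,y))-q^m-2(\gamma'-\gamma)}=o(1)\qquad\text{on }B\times B.
\]
As $M_2$ is affine in its last argument, averaging gives $M_2(q,s,t)=q^m+2(\gamma'-\gamma)$. Then $s>0$ by Lemma \ref{third}, so the slope is positive and $\cn{W-t}=o(1)$ on $B\times B$. The remaining equations follow from (\ref{restrict}) and the counting lemma. \qed

\begin{lemma}\label{clean}
We have $\epsilon=o(1)$. Moreover, there is $X\subseteq V$ with $|V\setminus X|=o(\epsilon n)$ such that $g(x)=o(1)$ and $\E_{y\in X}W(x,y)=p+o(1)$, uniformly over $x\in X$.
\end{lemma}

\paragraph{Proof:} Every set $Y$ has a subset of size at least $|Y|/N$ on which $g$ varies by $O(1/N)$. By letting $N\to\infty$ slowly enough, we can make $g$ converge uniformly on such subsets without violating the size condition of Lemma \ref{twosets}.

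We first show that $\E|g|=o(1)$. Otherwise, as $g$ is bounded and has mean zero, there is $\eta>0$ such that the sets $\{g\ge\eta\}$ and $\{g\le-\eta\}$ both have size at least $\eta n$ along a subsequence. Choose $A$ inside the first and $B$ inside the second. Lemma \ref{twosets} with $l=k$ gives a strictly decreasing progression, contrary to Lemma \ref{third}.

So $g\to0$ uniformly on some set $A$ of size $(1-o(1))n$. Lemma \ref{twosets} with $B=A$ gives $\epsilon=o(1)$.

Now fix $\eta>0$ and let $Y=\{|g|>\eta\}$. Suppose that $|Y|\ne o(\epsilon n)$. By (\ref{contra}), $\delta=o((|Y|/n)^\nu)$ along a subsequence. Apply Lemma \ref{twosets} with $l=\nu$, the same $A$ and a suitable $B\subseteq Y$. It gives $s,t\in[0,1]$ for which $M_0(p,s,t),\ldots,M_\nu(p,s,t)$ is a non-constant progression. Then $s\ne p$, contrary to the definition of $\nu$. Hence $|Y|=o(\epsilon n)$.

Finally, let $d(x)=\E_yW(x,y)$. Since $\epsilon=o(1)$, the counting lemma shows that the average of $\Psi_W(x,x_2,\ldots,x_k)$ over $x_2,\ldots,x_k$ is $M_1(p,d(x))+o(1)$, uniformly in $x$. By (\ref{additive}), this average is within $O(\delta)$ of $p^m+g(x)$ in $L^1$. So for fixed $\eta$, all but $O(\delta n)=o(\epsilon n)$ vertices satisfy $|M_1(p,d(x))-p^m-g(x)|\le\eta$. Remove the exceptional vertices of both kinds and let $\eta\to0$ slowly. The remaining set $X$ is as required. \qed

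\bigskip

From now on all variables range over $X$. Equation (\ref{additive}) still holds, and
\begin{equation}\label{onX}
\cn{W-p}=(1+o(1))\epsilon,\qquad\E g=o(\epsilon).
\end{equation}
In the next lemma we correct $W$ twice, using the two-variable marginal of (\ref{additive}). A twice-applied correction based on this marginal is also the key step in Yue's proof \cite{Yue}. Here it is used to obtain a pointwise approximation.

\begin{lemma}\label{smooth}
There is a kernel $U$ on $X$ with $\cn{U-W}=O(\delta)$ and $\max|U-p|=o(1)$.
\end{lemma}

\paragraph{Proof:} Let $W$ temporarily denote any kernel that is bounded by $O(1)$ and satisfies (\ref{additive}) and $\cn{W-p}=o(1)$. Put
\[
R(x,y)=\E\,\Psi_W(x,y,x_3,\ldots,x_k),\qquad T(x,y)=p^m+g(x)+g(y)+(k-2)\E g,
\]
where the first average is over $x_3,\ldots,x_k$. Then $\cn{R-T}=O(\delta)$ and $T=p^m+o(1)$ uniformly. Define
\[
W^*=W-(R-T)/\theta .
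\]
This is a bounded kernel with $\cn{W^*-W}=O(\delta)$. By the counting lemma it satisfies the same hypotheses as $W$.

Separating the terms that use the pair $xy$, write $R=W\cdot P+Q$, where the product is pointwise. In $P$ and $Q$ we may replace the edges among $x_3,\ldots,x_k$ by $p$, with a uniform error $o(1)$. What remains are fixed polynomials in the degrees $d(x),d(y)$ and the codegree $c(x,y)=\E_zW(x,z)W(y,z)$. At $(p,p,p^2)$ these polynomials take the values $\theta$ and $p^m-p\theta$. Since
\[
\theta(W^*-p)=(T-p^m)-W\cdot(P-\theta)-(Q-p^m+p\theta),
\]
we obtain, uniformly in $x$ and $y$,
\begin{equation}\label{pointwise}
|W^*(x,y)-p|=O\big(|d(x)-p|+|d(y)-p|+|c(x,y)-p^2|\big)+o(1).
\end{equation}

Now let $W$ be the adjacency kernel again. Its degrees are uniformly $p+o(1)$ by Lemma \ref{clean}. For every $x$ we have $\E_y|c(x,y)-p\,d(x)|\le\cn{W-p}$. So (\ref{pointwise}) gives $\max_x\E_y|W^*(x,y)-p|=o(1)$. It follows that all degrees of $W^*$ are $p+o(1)$ and all its codegrees are $p^2+o(1)$, uniformly. Applying (\ref{pointwise}) to $W^*$ shows that $U=(W^*)^*$ has the required properties. \qed

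\paragraph{Proof of Theorem \ref{theoexp}(i):} Put $\zeta=\E|g|$, $U_0(x,y)=w(g(x),g(y))$ and $D=U-U_0$. Both $U$ and $U_0$ are uniformly $p+o(1)$, and $\E|U_0-p|=O(\zeta)$.

Expand $\Psi_U-\Psi_{U_0}$ by changing one edge at a time. Each term has one factor $D$, and we write each of its other factors as $p+o(1)$. By the counting lemma,
\[
\Big\|\Psi_U-\Psi_{U_0}-\theta\sum_{a<b}D(x_a,x_b)\Big\|_\Box=o(\cn D).
\]
The kernel $U$ satisfies (\ref{additive}), and Lemma \ref{taylor} describes $\Psi_{U_0}$ up to an error $o(\zeta^3)$ in $L^1$. Therefore
\begin{equation}\label{final}
\Big\|\theta\sum_{a<b}D(x_a,x_b)+\kappa\,e_3\big(g(x_1),\ldots,g(x_k)\big)\Big\|_\Box=O(\delta)+o\big(\cn D+\zeta^3\big).
\end{equation}

We use (\ref{final}) twice. First, let $\Sigma=\sum_{a<b}D(x_a,x_b)$, $\bar D=\E D$ and $D_1(x)=\E_yD(x,y)$. Averaging $\Sigma$ over all but zero, one and two of its variables gives
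\[
\tbinom k2\bar D,\qquad(k-1)D_1(x)+\tbinom{k-1}2\bar D,\qquad D(x,y)+(k-2)\big(D_1(x)+D_1(y)\big)+\tbinom{k-2}2\bar D .
\]
Solving these in turn shows that $\cn D=O(\cn\Sigma)$. The second term in (\ref{final}) has norm $O(\zeta^3)$, so $\cn D=O(\delta+\zeta^3)$.

Second, test (\ref{final}) against $\phi(x_1)\phi(x_2)\phi(x_3)$, where $\phi=\frac12(\operatorname{sgn}g-\E\operatorname{sgn}g)$. Since $\E\phi=0$, every term vanishes except $\kappa(\E\phi g)^3$. As $\kappa\ne0$ and $\E\phi g\ge\frac12(\zeta-|\E g|)$, we get
\[
(\zeta-|\E g|)^3=O(\delta)+o(\zeta^3).
\]
Hence $\zeta=O(\delta^{1/3}+|\E g|)$. This is $o(\epsilon)$, by (\ref{contra}), (\ref{onX}) and the fact that $\nu\ge3$. Consequently
\[
\cn{W-p}\le\cn{W-U}+\cn D+\E|U_0-p|=O(\delta+\zeta)=o(\epsilon),
\]
which contradicts (\ref{onX}). \qed

\section{An Open Problem}\label{secopen}

Theorem \ref{theoexp} reduces the exponent for any given $F$ and $p$ to a finite computation with polynomials in two variables. We have shown that $3\le\nu(F,p)\le k$ and that both $3$ and $4$ occur. To have $\nu(F,p)\ge5$, the two unknowns $s$ and $t$ would have to satisfy three equations. We know of no graph for which this happens, and we have not been able to rule it out.

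\begin{problem}
Is $\nu(F,p)$ bounded by an absolute constant? Is it always $3$ or $4$?
\end{problem}

\end{document}
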